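\documentclass[12pt]{iopart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{rk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clly}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newenvironment{pf}{\noindent{\bf Proof.}\ }{\ \opensquare\par\vspace{5pt}}

\begin{document}

\title[Expansivity of ergodic measures along sets of times]{Expansivity of ergodic measures along sets of times}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that an ergodic system is expansive along an infinite set of times $S$, in all of its topological models, if and only if it does not have discrete spectrum and, for each set of sufficiently small measure, almost every orbit lies outside that set at infinitely many times of $S$. We obtain the analogous characterization for mean expansivity. The case $S=\NN$ contains the theorem of Arbieto and Morales on measures with positive entropy and its extensions to measures without discrete spectrum. As applications, every ergodic measure with positive entropy is mean expansive along $\lfloor n^{3/2}\rfloor$, whereas the doubling map has such measures which are not expansive along the primes. In fact, all models of an ergodic system with positive entropy are expansive along the primes exactly when $\sum 1/p<\infty$, the sum running over the primes $p$ for which $e^{2\pi i/p}$ is an eigenvalue.
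\end{abstract}

\vspace{2pc}

\section{Introduction}

\noindent
A measure is called expansive when all dynamical balls of some fixed radius are null sets. Arbieto and Morales \cite{am} showed that this is the case for every ergodic measure with positive entropy of a continuous map of a compact metric space, a result related to the pairwise sensitivity of \cite{cj}. The entropy hypothesis can be weakened. By Huang, Lu and Ye \cite{hly} it is enough that the measure does not have discrete spectrum (see also \cite{gil}). Under the same hypothesis Garc\'{\i}a-Ramos \cite{gr} proved mean expansivity, i.e., separation of orbits at a definite proportion of the times, and he showed that this property characterizes the absence of discrete spectrum.

These results observe the orbits at all times. For observations restricted to an infinite set $S\subset\NN$, Huang, Li and Ye \cite{hliy} proved that positive entropy still separates almost every pair in almost every fibre of the Pinsker factor, by a constant which depends on the fibre. Liu \cite{l} extended this to relatively mixing extensions and found a constant, independent of $S$, which works on a set of fibres of positive measure. Cai \cite{c} proved that measure-theoretic equicontinuity along some infinite set is equivalent to rigidity. None of these theorems provides what expansivity asks for, namely one constant for almost all pairs.

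Here we decide exactly when such a constant exists. Say that an invariant measure is {\em sweeping along $S$} if, for each set $D$ of small enough measure, almost every orbit lies outside $D$ at infinitely many times of $S$. This condition involves neither a metric nor pairs of orbits. Our main result (Theorem \ref{main}) states that {\em all topological models of an ergodic system are expansive along $S$ if and only if the system is sweeping along $S$ and does not have discrete spectrum}. It gives the corresponding characterization of mean expansivity too, and its sufficiency part holds for measurable maps of separable metric spaces. For $S=\NN$ the sweeping conditions follow from Birkhoff's theorem, so the expansivity theorems of \cite{am}, \cite{hly} and \cite{gr} are particular cases.

We then characterize the sets along which positive entropy always implies expansivity (Theorem \ref{universal}). They turn out to be the same sets along which the absence of discrete spectrum does, and the doubling map alone detects them. They include all sets of positive upper Banach density, and sets of density zero such as $\{\lfloor n^{3/2}\rfloor\}$, but neither the primes nor the squares. For the primes and for polynomial sequences we give a necessary and sufficient condition in terms of eigenvalues (Theorem \ref{arithmetic} and Corollary \ref{primes}).

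The proof of sufficiency trades several orbits for one. If a dynamical ball along $S$ has positive measure, then it contains many iterates $f^{n_0}(y),\dots,f^{n_m}(y)$ of the same point $y$. At the times of $S$ the orbit of $y$ is then confined to the set of points whose iterates of orders $n_0,\dots,n_m$ are close together. A spectral argument makes this set small, with $m$ independent of the ball. Two ingredients come from earlier work. One is Bergelson's intersectivity lemma \cite{b}. The other is from James, Koberda, Lindsey, Silva and Speh \cite{jk}, who related light mixing to sensitivity at all large times by intersecting translates of a set which captures orbits, and by shrinking the metric on the resulting sets. Our proof of necessity adapts the latter device to continuous maps of compact spaces.

\section{Definition of expansive measure along a set of times}

\noindent
This section introduces the two notions compared in the paper, expansivity and sweeping, with some examples.

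Throughout, $\NN=\{0,1,2,\dots\}$ and $S=\{s_1<s_2<\cdots\}$ is an infinite subset of $\NN$. Unless stated otherwise $(X,d)$ is a separable metric space, $f:X\to X$ is Borel measurable, and measures on $X$ are Borel probabilities. No map is assumed to be invertible. The dynamical ball along $S$ with centre $x$ and radius $\delta$ is
$$
\Phi^S_\delta(x)=\{y\in X: d(f^s(x),f^s(y))\leq\delta\mbox{ for all }s\in S\}.
$$

\begin{defi}
A measure $\mu$ is {\em expansive along $S$} if there is $\delta>0$ such that $\mu(\Phi^S_\delta(x))=0$ for every $x\in X$.
\end{defi}

For $S=\NN$ this is the definition in \cite{am}, and the condition becomes stronger as $S$ decreases. In order to treat it together with its mean version we allow a general way of measuring sets of times. A {\em gauge} is a function $\varphi$ from the subsets of $\NN$ to $[0,1]$ which is Borel on $\{0,1\}^{\NN}$, is monotone, and satisfies
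$$
\varphi(\emptyset)=0,\qquad \varphi(\NN)=1,\qquad \varphi(E\cup E')\leq\varphi(E)+\varphi(E').
$$
Our two main examples are $\iota_S$, where $\iota_S(E)$ is $1$ if $E\cap S$ is infinite and $0$ otherwise, and the upper density relative to $S$,
$$
\bar d_S(E)=\limsup_{N\to\infty}\frac{1}{N}\#\{1\leq k\leq N: s_k\in E\}.
$$
Each gauge defines Borel sets, increasing with $\delta$, by
$$
\Phi^\varphi_\delta(x)=\left\{y\in X:\varphi(\{n: d(f^n(x),f^n(y))>\delta\})\leq\delta\right\}.
$$

\begin{defi}
A measure $\mu$ is {\em $\varphi$-expansive} if there is $\delta>0$ such that $\mu(\Phi^\varphi_\delta(x))=0$ for every $x\in X$. When $\varphi=\bar d_S$ we call it {\em mean expansive along $S$}.
\end{defi}

By Fubini's theorem, mean expansivity along $S$ implies that $\mu\times\mu$-almost every pair is more than $\delta$ apart on a set of times of relative upper density greater than $\delta$. For $S=\NN$ this gives the mean expansivity of \cite{gr}.

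\begin{lemma}
\label{tail}
A measure is expansive along $S$ if and only if it is $\iota_S$-expansive. In particular, mean expansivity along $S$ implies expansivity along $S$.
\end{lemma}

\begin{pf}
We have $\Phi^S_\delta(x)\subset\Phi^{\iota_S}_\delta(x)\subset\Phi^{\bar d_S}_\delta(x)$, so only one implication needs an argument. Take $0<\delta<1$ such that all the balls $\Phi^S_{2\delta}(y)$ are null. The set $\Phi^{\iota_S}_\delta(x)$ is the union over $n$ of the sets $B_n=\Phi_\delta^{S\cap[n,\infty)}(x)$. Fix $n$. By separability, $X$ is a countable union of sets $C$ such that $f^s(C)$ has diameter at most $2\delta$ for all $s<n$. If $y\in C\cap B_n$, then $C\cap B_n\subset\Phi^S_{2\delta}(y)$. Hence $\mu(B_n)=0$.
\end{pf}

The second notion makes sense for any measure-preserving map of a probability space and is invariant under isomorphism.

\begin{defi}
\label{sweeping}
An invariant measure $\mu$ is {\em $\varphi$-sweeping} if there is $c>0$ such that every measurable set $D$ with $\mu(D)\leq c$ satisfies
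$$
\varphi(\{n: f^n(x)\notin D\})>c\qquad\mbox{for $\mu$-a.e. }x.
$$
When $\varphi=\iota_S$ (resp. $\varphi=\bar d_S$) we call it {\em sweeping} (resp. {\em mean sweeping}) {\em along $S$}.
\end{defi}

\begin{ex}
\label{dense}
Every ergodic invariant measure is mean sweeping along the sets of positive upper density, and sweeping along the sets of positive upper Banach density.
\end{ex}

\begin{pf}
If $S$ has upper density $\alpha>0$, Birkhoff's theorem gives $\bar d_S(\{n:f^n(x)\notin D\})\geq 1-\mu(D)/\alpha$ almost everywhere. So $c=\alpha/3$ works.

Suppose now that $\#(S\cap I_j)/\#I_j\to\alpha>0$ for some intervals $I_j\subset\NN$ with $\#I_j\to\infty$. Assume that, for some $l$, the set $A=\bigcap_{s\in S,\,s\geq l}f^{-s}(D)$ has positive measure. The mean ergodic theorem yields
$$
\mu(A)\mu(D)=\lim_{j\to\infty}\frac{1}{\#I_j}\sum_{n\in I_j}\mu(A\cap f^{-n}(D))\geq\alpha\mu(A).
$$
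Thus $\mu(D)\geq\alpha$, and $c=\alpha/2$ works.
\end{pf}

An {\em ergodic system} $(Y,\nu,T)$ consists of a Borel map $T$ of a standard Borel space $Y$ and an ergodic invariant probability $\nu$. A {\em model} of it is an isomorphic system $(X,\mu,f)$ with $X$ compact metric and $f$ continuous. We call the model $\varphi$-expansive if $\mu$ is.

\section{Some properties of ergodic measures}

\noindent
We collect here the facts needed in the last section. Let $\mu$ be an ergodic invariant measure of $f$. The first fact is the ergodic case of the intersectivity lemma of \cite{b}.

\begin{lemma}
\label{intersective}
If $\mu(A)>0$, then there is $R\subset\NN$ with positive density such that $\mu(\bigcap_{n\in F}f^{-n}(A))>0$ for every finite nonempty $F\subset R$.
\end{lemma}

\begin{pf}
Among the countably many sets $\bigcap_{n\in F}f^{-n}(A)$, with $F\subset\NN$ finite, consider those of measure zero. By Birkhoff's theorem there is a point $z$ outside their union such that $R=\{n:f^n(z)\in A\}$ has density $\mu(A)$. If $F\subset R$, the corresponding intersection contains $z$ and so it is not null.
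\end{pf}

Next we recall some standard spectral theory. Let $Uv=v\circ f$, an isometry of the complex space $L^2(\mu)$, and write $e(\theta)=e^{2\pi i\theta}$. Let $H_d$ be the closed span of the eigenfunctions of $U$, let $H_c$ be its orthogonal complement, and let $P$ be the orthogonal projection onto $H_c$. Since $UH_d=H_d$ we have $UH_c\subset H_c$. The measure has {\em discrete spectrum} if $H_c=\{0\}$, and in that case its entropy is zero \cite{w}. For $a\in H_d$ the orbit $\{U^na:n\in\NN\}$ is totally bounded.

Each $v\in L^2(\mu)$ has a spectral measure $\sigma_v$ on $\RR/\ZZ$, determined by $\langle U^nv,v\rangle=\int e(n\theta)\,d\sigma_v(\theta)$ for $n\in\NN$. By the mean ergodic theorem, $\sigma_v(\{\theta\})$ is the squared norm of the projection of $v$ onto $\ker(U-e(\theta))$. In particular $\sigma_b$ has no atoms when $b\in H_c$, and then Wiener's lemma shows that $\{n:|\langle U^nb,b\rangle|>\epsilon\}$ has density zero for every $\epsilon>0$.

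\begin{lemma}
\label{observable}
If $\mu$ does not have discrete spectrum and $\eta>0$, then there are $t>0$ and a $1$-Lipschitz function $g:X\to\mathbb{C}$ with $|g|\leq1$ such that $\mu(\{|Pg|\leq t\})<\eta$.
\end{lemma}

\begin{pf}
Take $h_0\in H_c\setminus\{0\}$. By ergodicity there is $J$ such that $G=\bigcup_{j=0}^Jf^{-j}(\{h_0\neq0\})$ has measure greater than $1-\eta$. For $x\in G$ the polynomial $z\mapsto\sum_{j=0}^Jz^jh_0(f^j(x))$ has finitely many roots. So, by Fubini's theorem, there is $z\in[0,1]$ for which
$$
h=\sum_{j=0}^Jz^jU^jh_0\in H_c
$$
is nonzero almost everywhere on $G$. Consequently $\mu(\{|h|\leq2t\})<\eta$ for some $t>0$.

For any $g\in L^2(\mu)$ we have $\|Pg-h\|\leq\|g-h\|$, and Chebyshev's inequality gives
$$
\mu(\{|Pg|\leq t\})\leq\mu(\{|h|\leq2t\})+t^{-2}\|g-h\|^2.
$$
Bounded Lipschitz functions are dense in $L^2(\mu)$, so one of them makes the right side less than $\eta$. Multiplying $g$ and $t$ by the same small positive number we get the normalization.
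\end{pf}

The following is the key estimate. Its point is that $r$ and $m$ do not depend on $R$.

\begin{prop}
\label{key}
Suppose that $\mu$ does not have discrete spectrum. For every $\eta>0$ there are $r>0$ and $m\geq1$ such that each set $R\subset\NN$ of positive upper density contains integers $n_0<\cdots<n_m$ for which
\begin{equation}
\label{setD}
D=\{w\in X: d(f^{n_0}(w),f^{n_i}(w))\leq r\mbox{ for }1\leq i\leq m\}
\end{equation}
has measure at most $\eta$.
\end{prop}

\begin{pf}
Apply Lemma \ref{observable} with $\eta/2$ to get $g$ and $t$. Write $g=a+b$ with $a\in H_d$ and $b=Pg$, so that $\|b\|\leq1$. Put $r=t/2$ and fix $m$ with $36/(mt^2)\leq\eta/2$.

Let $R$ have positive upper density. As the orbit of $a$ is totally bounded, $R$ has a subset $R'$ of positive upper density such that
\begin{equation}
\label{compact-part}
\|U^na-U^{n'}a\|\leq m^{-1/2}\qquad\mbox{for all }n,n'\in R'.
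\end{equation}
The set $Z=\{n:|\langle U^nb,b\rangle|>1/m\}$ has density zero, and so does any finite union of its translates. We can therefore select successively $n_0<\cdots<n_m$ in $R'$ with $n_j-n_i\notin Z$ for $i<j$. Expanding the square we obtain
\begin{equation}
\label{mixing-part}
\Bigl\|\frac1m\sum_{i=1}^mU^{n_i}b\Bigr\|^2\leq\frac2m.
\end{equation}
Define
$$
u=\frac1m\sum_{i=1}^m(U^{n_0}g-U^{n_i}g).
$$
By (\ref{compact-part}) and (\ref{mixing-part}) we have $\|u-U^{n_0}b\|\leq3m^{-1/2}$. On the other hand $|u|\leq t/2$ on $D$, because $g$ is $1$-Lipschitz. Hence, up to a null set,
$$
D\subset\{|U^{n_0}b|\leq t\}\cup\{|u-U^{n_0}b|>t/2\}.
$$
The first set has measure less than $\eta/2$ by invariance. The second has measure at most $36/(mt^2)\leq\eta/2$ by Chebyshev's inequality.
\end{pf}

We turn to sweeping. When it fails, small sets capture long pieces of orbit.

\begin{lemma}
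\label{traps}
Let $(Y,\nu,T)$ be an ergodic system which is not $\varphi$-sweeping, and let $0<\epsilon<1$. There are Borel sets $A_k$ and $D_k$ ($k\geq1$) such that $\nu(A_k)>0$, $\sum_k\nu(D_k)\leq\epsilon$, each point belongs to only finitely many $D_k$, and
\begin{equation}
\label{trapped}
\varphi(\{n:T^{n+j}(y)\notin D_k\mbox{ for some }0\leq j<k\})\leq2^{-k}
\end{equation}
for all $y\in A_k$.
\end{lemma}

\begin{pf}
Fix $k$ and put $c=\epsilon2^{-k}/k$. There are Borel sets $D$ and $A$ with $\nu(D)\leq c$, $\nu(A)>0$ and $\varphi(\{n:T^n(z)\notin D\})\leq c$ for $z\in A$. Let
$$
A_k=T^{-k}(A),\qquad D_k=\bigcup_{j=1}^kT^{-j}(D).
$$
Then $\nu(D_k)\leq\epsilon2^{-k}$. If $T^n(T^k(y))\in D$, then $T^{n+j}(y)\in D_k$ for $0\leq j<k$, which proves (\ref{trapped}). By the Borel--Cantelli lemma the points lying in infinitely many $D_k$ form a null set $N$. It remains to remove $N$ from each $D_k$, and $\bigcup_{n\geq 0}T^{-n}(N)$ from each $A_k$.
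\end{pf}

For the usual arithmetic sequences sweeping can be read from the eigenvalues. Denote by $S_q$ the set of residue classes modulo $q$ containing infinitely many elements of $S$, and let $\rho_S(q)=\#S_q/q$.

\begin{defi}
The set $S$ is {\em regular} if
\begin{enumerate}
\item[(a)] $\frac1N\sum_{k=1}^Ne(s_k\theta)\to0$ for every irrational $\theta$;
\item[(b)] for every $q\geq1$ and $l\in S_q$ the limit
$$
\lambda_q(l)=\lim_{N\to\infty}\frac1N\#\{1\leq k\leq N:s_k\equiv l\bmod q\}
$$
exists and is at least $1/q$.
\end{enumerate}
\end{defi}

\begin{ex}
\label{regular}
The following sets are regular: the primes; the nonnegative values taken on $\NN$ by a nonconstant integer polynomial with positive leading coefficient; and $\{\lfloor n^\gamma\rfloor:n\geq1\}$ for noninteger $\gamma>1$. For the last one $\rho_S(q)=1$ for all $q$.
\end{ex}

Indeed, for the primes (a) is Vinogradov's theorem that $(p\theta)$ is equidistributed modulo $1$, and (b) is the prime number theorem in arithmetic progressions \cite{ik}. For a polynomial (a) is Weyl's theorem, and (b) holds because its values modulo $q$ have period $q$. Finally, $(\beta n^\gamma)$ is equidistributed modulo $1$ for every real $\beta\neq0$ \cite{kn}. Taking $\beta=1/q$ shows that each class has frequency $1/q$. For irrational $\theta$, Weyl's criterion shows that $(\theta n^\gamma,n^\gamma)$ is equidistributed in the torus, and (a) follows from $e(\theta\lfloor n^\gamma\rfloor)=e(\theta n^\gamma)e(-\theta\{n^\gamma\})$, where $\{\cdot\}$ is the fractional part.

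Let $Q(\mu)$ be the set of integers $q\geq1$ such that $e(1/q)$ is an eigenvalue of $U$. The eigenvalues of an ergodic measure are simple and form a group, so $Q(\mu)$ is closed under divisors and least common multiples. Define
$$
\rho(S,\mu)=\inf\{\rho_S(q):q\in Q(\mu)\}.
$$

\begin{prop}
\label{eigenvalues}
Let $S$ be regular. If $\rho(S,\mu)>0$, then $\mu$ is mean sweeping along $S$. If $\rho(S,\mu)=0$, then $\mu$ is not sweeping along $S$.
\end{prop}

\begin{pf}
For $q\in Q(\mu)$, an eigenfunction for $e(1/q)$ can be normalized so that its $q$th power is $1$. It then defines a measurable map $\pi_q:X\to\ZZ/q\ZZ$ with $\pi_q\circ f=\pi_q+1$ almost everywhere, whose fibres have measure $1/q$. The set $\pi_q^{-1}(S_q)$ has measure $\rho_S(q)$ and, for almost every $x\in\pi_q^{-1}(0)$, it contains $f^s(x)$ for all but finitely many $s\in S$. This proves the second assertion.

Now assume $\rho=\rho(S,\mu)>0$. Let $E_q$ be the conditional expectation with respect to $\pi_q$. Its range is spanned by the eigenfunctions whose eigenvalues are $q$th roots of unity. Take a sequence $q_j\in Q(\mu)$, with $q_j$ dividing $q_{j+1}$, such that every element of $Q(\mu)$ divides some $q_j$. Then $E_{q_j}$ converges strongly to the projection $E$ onto the closed span of the eigenfunctions whose eigenvalues are roots of unity.

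Consider the contractions $M_N=\frac1N\sum_{k=1}^NU^{s_k}$. If $Ev=0$, then $\sigma_v$ gives no mass to the rationals, so (a) and dominated convergence imply
$$
\|M_Nv\|^2=\int\Bigl|\frac1N\sum_{k=1}^Ne(s_k\theta)\Bigr|^2d\sigma_v(\theta)\to0.
$$
By (b), $M_N$ converges on the range of each $E_q$. Therefore $M_N$ converges strongly on $L^2(\mu)$ to a contraction $M$ with $M=ME$.

Let $v$ be the characteristic function of the complement of a measurable set $D$. For $q\in Q(\mu)$ write $E_qv=w\circ\pi_q$, where $w:\ZZ/q\ZZ\to[0,1]$ and $\frac1q\sum_l(1-w(l))=\mu(D)$. For almost every $x$,
\begin{eqnarray*}
ME_qv(x)&=&\sum_{l\in S_q}\lambda_q(l)w(\pi_q(x)+l)\\
&\geq&\frac1q\sum_{l\in S_q}w(\pi_q(x)+l)\ \geq\ \rho_S(q)-\mu(D).
\end{eqnarray*}
Taking $q=q_j$ and letting $j\to\infty$ we get $Mv\geq\rho-\mu(D)$ almost everywhere. A subsequence of $M_Nv$ converges to $Mv$ almost everywhere, whence
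$$
\bar d_S(\{n:f^n(x)\notin D\})=\limsup_{N\to\infty}M_Nv(x)\geq\rho-\mu(D)
$$
for almost every $x$. So $c=\rho/3$ works in Definition \ref{sweeping}.
\end{pf}

\section{Applications}

\noindent
We first combine the above properties to characterize expansivity. The rest of the section specializes the characterization to positive entropy and to particular sets of times.

\begin{thm}
\label{main}
Let $\varphi$ be a gauge.
\begin{enumerate}
\item[(1)] If an ergodic invariant measure of a measurable map of a separable metric space is $\varphi$-sweeping and does not have discrete spectrum, then it is $\varphi$-expansive.
\item[(2)] If an ergodic system is not $\varphi$-sweeping or has discrete spectrum, then it has a model which is not $\varphi$-expansive.
\end{enumerate}
In particular, for any infinite $S\subset\NN$, all models of an ergodic system are expansive (resp. mean expansive) along $S$ if and only if the system is sweeping (resp. mean sweeping) along $S$ and does not have discrete spectrum.
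\end{thm}

\begin{pf}
To prove (1), let $c$ be as in Definition \ref{sweeping}, and let $r$ and $m$ be given by Proposition \ref{key} for $\eta=c$. Put
$$
\delta=\min\left\{\frac r2,\frac{c}{m+1}\right\}.
$$
Suppose that $A=\Phi^\varphi_\delta(x)$ has positive measure for some $x\in X$. Let $R$ be given by Lemma \ref{intersective}. By Proposition \ref{key} there are $n_0<\cdots<n_m$ in $R$ such that the set $D$ in (\ref{setD}) has measure at most $c$. By the choice of $R$,
$$
A'=\bigcap_{i=0}^mf^{-n_i}(A)
$$
has positive measure.

Take $y\in A'$. Since $f^{n_i}(y)\in A$, each of the sets
$$
E_i=\{n:d(f^n(x),f^{n+n_i}(y))>\delta\},\qquad 0\leq i\leq m,
$$
satisfies $\varphi(E_i)\leq\delta$. If $n$ belongs to none of them, then all the points $f^{n_i}(f^n(y))$ are within $\delta\leq r/2$ of $f^n(x)$, and so $f^n(y)\in D$. Consequently
$$
\varphi(\{n:f^n(y)\notin D\})\leq\sum_{i=0}^m\varphi(E_i)\leq(m+1)\delta\leq c
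$$
for every $y\in A'$. This contradicts the choice of $c$ and proves (1).

For (2), suppose first that the system $(Y,\nu,T)$ has discrete spectrum. Then $U$ is onto, so $T$ is invertible modulo null sets. By the Halmos--von Neumann theorem \cite{w} the system is isomorphic to a rotation of a compact metrizable abelian group with its Haar measure. For a translation invariant metric, $\Phi^\varphi_\delta(x)$ contains the ordinary $\delta$-ball around $x$, which has positive measure. This model is not $\varphi$-expansive.

Suppose now that the system is not $\varphi$-sweeping, and take $A_k$ and $D_k$ from Lemma \ref{traps}. Let $k(y)$ be the largest $k$ with $y\in D_k$, or $0$ if there is none. Choose a Borel injection $\psi_0:Y\to(1/2,1]$ and put $\psi(y)=2^{-k(y)}\psi_0(y)$. The function $\psi$ is Borel and injective, and $\psi\leq2^{-k}$ on $D_k$.

Let $f$ be the shift on $X=[0,1]^{\NN}$, with the metric $d(x,x')=\sum_{j\geq0}2^{-j-1}|x_j-x'_j|$, and define
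$$
\pi(y)=(\psi(T^j(y)))_{j\in\NN},\qquad\mu=\nu\circ\pi^{-1}.
$$
The map $\pi$ is a Borel injection between standard Borel spaces, hence a Borel isomorphism onto a Borel set. As $\pi\circ T=f\circ\pi$, the system $(X,\mu,f)$ is a model of $(Y,\nu,T)$. Denote by $o$ the fixed point $(0,0,\dots)$. If $T^{n+j}(y)\in D_k$ for $0\leq j<k$, then $d(f^n(\pi(y)),o)\leq2^{-k}+2^{-k}$. So (\ref{trapped}) gives
$$
\pi(A_k)\subset\Phi^\varphi_{2^{1-k}}(o)\qquad\mbox{for all }k\geq1.
$$
Thus $\mu(\Phi^\varphi_\delta(o))>0$ for every $\delta>0$, proving (2).

The last assertion is the case $\varphi=\iota_S$, by Lemma \ref{tail}, and the case $\varphi=\bar d_S$.
\end{pf}

Our first application determines how far the set of times can be reduced in the theorem of \cite{am}. To obtain expansivity along $S$, take $\varphi=\iota_S$.

\begin{thm}
\label{universal}
The following properties of a gauge $\varphi$ are equivalent.
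\begin{enumerate}
\item[(1)] Every ergodic system is $\varphi$-sweeping.
\item[(2)] For continuous maps of compact metric spaces, every ergodic invariant measure without discrete spectrum is $\varphi$-expansive.
\item[(3)] For continuous maps of compact metric spaces, every ergodic invariant measure with positive entropy is $\varphi$-expansive.
\item[(4)] There is $h<\log2$ such that every ergodic invariant measure with entropy greater than $h$ of the doubling map $f(x)=2x$ of $\RR/\ZZ$ is $\varphi$-expansive.
\end{enumerate}
\end{thm}

\begin{pf}
Theorem \ref{main} shows that (1) implies (2). Discrete spectrum forces zero entropy, so (2) implies (3), which clearly implies (4).

Assume that some ergodic system $(Y,\nu,T)$ is not $\varphi$-sweeping. Given $0<\epsilon<1$, take $A_k$ and $D_k$ from Lemma \ref{traps} and put $D=\bigcup_kD_k$. Let $\beta$ be the $(1/2,1/2)$ Bernoulli measure of the shift on $\Omega=\{0,1\}^{\NN}$. Since $\beta$ is mixing, $\nu\times\beta$ is ergodic. Define $\xi:Y\times\Omega\to\Omega$ by
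$$
\xi(y,\omega)_j=\left\{\begin{array}{ll}0&\mbox{if }T^j(y)\in D,\\ \omega_j&\mbox{otherwise.}\end{array}\right.
$$
This map intertwines the product map with the shift, so the image $\mu'$ of $\nu\times\beta$ is invariant and ergodic. The Shannon entropy of the first $N$ digits of $\xi$ is at least their conditional entropy given $y$, which equals
$$
\log2\int\#\{0\leq j<N:T^j(y)\notin D\}\,d\nu(y)\geq N(1-\epsilon)\log2.
$$
Hence $\mu'$ has entropy at least $(1-\epsilon)\log2$. Being ergodic, it is then nonatomic. The map $\omega\mapsto\sum_j\omega_j2^{-j-1}\bmod1$ is injective off a countable set, so it sends $\mu'$ to an ergodic invariant measure $\mu$ of the doubling map with the same entropy.

Let $x$ be the point with binary digits $\xi(y,\omega)$. If $T^{n+j}(y)\in D_k$ for $0\leq j<k$, then the digits of orders $n,\dots,n+k-1$ vanish, and $f^n(x)$ is within $2^{-k}$ of the fixed point $0$. By (\ref{trapped}),
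$$
\mu(\Phi^\varphi_{2^{-k}}(0))\geq\nu(A_k)>0\qquad\mbox{for all }k\geq1.
$$
So $\mu$ is not $\varphi$-expansive. As $\epsilon$ is arbitrary, (4) fails.
\end{pf}

\begin{clly}
\label{good}
Let $\mu$ be an ergodic invariant measure of a measurable map of a separable metric space. If $\mu$ has positive entropy, or merely does not have discrete spectrum, then it is expansive along every set of positive upper Banach density. It is also mean expansive along every set of positive upper density, and along $\{\lfloor n^\gamma\rfloor:n\geq1\}$ for every noninteger $\gamma>1$.
\end{clly}

\begin{pf}
The required sweeping properties are given by Example \ref{dense}, and by Example \ref{regular} with Proposition \ref{eigenvalues}. Apply Theorem \ref{main}(1).
\end{pf}

Along regular sets the answer depends only on the rational eigenvalues, and it is the same for both kinds of expansivity.

\begin{thm}
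\label{arithmetic}
Let $S$ be regular and let $(Y,\nu,T)$ be an ergodic system without discrete spectrum. The following are equivalent.
\begin{enumerate}
\item[(1)] $\rho(S,\nu)>0$.
\item[(2)] Every model is mean expansive along $S$.
\item[(3)] Every model is expansive along $S$.
\end{enumerate}
\end{thm}

\begin{pf}
Proposition \ref{eigenvalues} and Theorem \ref{main}(1) show that (1) implies (2), and (2) implies (3) by Lemma \ref{tail}. If (1) fails, then the system is not sweeping along $S$ by Proposition \ref{eigenvalues}, and (3) fails by Theorem \ref{main}.
\end{pf}

\begin{clly}
\label{primes}
Let $(Y,\nu,T)$ be an ergodic system without discrete spectrum, for instance one with positive entropy. Let $\mathcal{P}$ be the set of primes $p$ such that $e^{2\pi i/p}$ is an eigenvalue.
\begin{enumerate}
\item[(1)] All models are expansive (equivalently, all are mean expansive) along the primes if and only if $\sum_{p\in\mathcal{P}}1/p<\infty$.
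\item[(2)] All models are expansive (equivalently, all are mean expansive) along the squares if and only if $\mathcal{P}$ is finite.
\end{enumerate}
\end{clly}

\begin{pf}
The prime factors of the elements of $Q(\nu)$ belong to $\mathcal{P}$, and every product of distinct elements of $\mathcal{P}$ belongs to $Q(\nu)$.

For the primes, $S_q$ consists of the units modulo $q$, so $\rho_S(q)=\prod_{p|q}(1-1/p)$. Therefore $\rho(S,\nu)=\prod_{p\in\mathcal{P}}(1-1/p)$, which is positive exactly when the series converges.

For the squares, $\rho_S$ is multiplicative by the Chinese remainder theorem. Half of the units modulo an odd prime power are squares, and every integer congruent to $1$ modulo $8$ is a square modulo any power of $2$. Hence $\rho_S\geq1/8$ on prime powers, and $\rho(S,\nu)\geq8^{-\#\mathcal{P}}$ if $\mathcal{P}$ is finite. On the other hand $\rho_S(p)=(p+1)/(2p)\leq2/3$ for odd primes $p$, so $\rho(S,\nu)=0$ if $\mathcal{P}$ is infinite. Both assertions now follow from Theorem \ref{arithmetic}.
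\end{pf}

In particular, totally ergodic measures with positive entropy are mean expansive along the primes and along the squares. The next two examples show what can happen otherwise.

\begin{ex}
\label{odometer}
There is an ergodic system with positive entropy all of whose models are mean expansive along the primes, and one of whose models is not expansive along the squares.
\end{ex}

Indeed, for any set $\mathcal{P}$ of primes, consider the product of a nontrivial Bernoulli shift with the translation by $(1,1,\dots)$ on $\prod_{p\in\mathcal{P}}\ZZ/p\ZZ$. It is ergodic with positive entropy, and $\mathcal{P}$ is exactly its set of primes in Corollary \ref{primes}. It suffices to take $\mathcal{P}$ infinite with $\sum_{p\in\mathcal{P}}1/p<\infty$.

\begin{ex}
The doubling map has ergodic invariant measures, with entropy arbitrarily close to $\log2$, which are not expansive along the primes. The same holds for the squares.
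\end{ex}

To see this, let $\mathcal{P}$ be the set of all primes in the preceding construction. By Proposition \ref{eigenvalues} the resulting system is sweeping along neither set, so property (4) of Theorem \ref{universal} fails for $\varphi=\iota_S$. Thus, although positive entropy produces chaos along every infinite set \cite{hliy}, it does not always provide a separation constant valid for almost all pairs.

We finish with weakly mixing systems, for which the criterion takes a simple form along an arbitrary set. The intersection argument below follows section 4 of \cite{jk}.

\begin{clly}
Let $(Y,\nu,T)$ be weakly mixing, with $\nu$ not a point mass. All its models are expansive along $S$ if and only if, for every $B$ with $\nu(B)>0$, almost every orbit visits $B$ at infinitely many times of $S$.
\end{clly}

\begin{pf}
The system does not have discrete spectrum, and the stated condition implies sweeping along $S$ with $c=1/2$. By Theorem \ref{main} it remains to show that sweeping fails if the condition does.

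In that case there are sets $D=Y\setminus B$ and $A$, with $\nu(D)<1$ and $\nu(A)>0$, such that $T^s(A)\subset D$ for all large $s\in S$. Take $R$ from Lemma \ref{intersective}. For finite nonempty $F\subset R$ put $A_F=\bigcap_{n\in F}T^{-n}(A)$ and $D_F=\bigcap_{n\in F}T^{-n}(D)$. Then $T^s(A_F)\subset D_F$ for all large $s\in S$, and in particular $\nu(D_F)\geq\nu(A_F)>0$. Fix $\theta$ with $\nu(D)<\theta<1$. By weak mixing, $\nu(D_F\cap T^{-n}(D))\leq\theta\nu(D_F)$ for all $n$ outside a set of density zero, hence for some $n\in R$. Enlarging $F$ repeatedly we make $\nu(D_F)$ as small as we wish, so $\nu$ is not sweeping along $S$.
\end{pf}

\end{document}
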